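\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\dist{\mathrm{dist}}
\def\diam{\mathrm{diam}}
\def\flood{\mathrm{flood}}
\def\cut{\mathrm{cut}}
\def\vol{\mathrm{vol}}
\def\ABT{\mathrm{ABT}}
\def\SBT{\mathrm{SBT}}

\begin{document}

\title{Flooding in Weighted Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of a graph independent exponential delays of mean one. On a random $d$-regular graph, the weighted flooding time and the weighted diameter are known to be smaller than the graph diameter $D$ by a factor of order $d/\log d$. We show that a speed-up of this kind follows from symmetry alone. On every vertex-transitive graph with $n$ vertices, both quantities lie with high probability between $cD/d$ and $C(D/d)\log^2 d\,\log\log n$. One factor $\log d$ can be removed for edge-transitive graphs. Both upper bounds are optimal up to doubly logarithmic factors.

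It follows that randomized broadcast, synchronous or asynchronous, finishes in time $O(D\log^2 d\,\log\log n)$ on every vertex-transitive graph. The earlier general bounds exceed $D$ by a factor of at least $\min\{d,\log n\}$.
\end{abstract}

\section{Introduction}

A message that starts at one node of a network, and is forwarded along every link, reaches the last node after a time that depends on the topology and on the delays of the links. When the delays are independent exponential variables, this flooding time is a quantity of first-passage percolation. On a regular graph it is also, after a change of time scale, the running time of the asynchronous push protocol, in which informed nodes call random neighbors.

Amini, Draief and Lelarge \cite{ADL} found the asymptotics of the flooding time and of the weighted diameter for sparse random graphs with given degrees. They observed that on a random regular graph, random delays of mean one make flooding \emph{faster} than constant delays. Their explanation is that the spread is close to a branching process, which profits from the light edges. Many regular networks are instead Cayley graphs, such as tori, butterflies and permutation networks. These may have many short cycles, poor expansion, and a diameter much larger than $\log n$, and the branching approximation then fails.

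We prove that the speed-up nevertheless occurs on every vertex-transitive graph whose degree is slightly larger than $\log\log n$. In fact, the degree and the diameter determine the flooding time of any such graph up to a factor $O(\log^2 d\,\log\log n)$. No assumption is made on growth, girth, expansion or the automorphism group.

Precise results are known for particular families. Janson \cite{Jan} treated the complete graph, and Ding, Kim, Lubetzky and Peres \cite{DKLP} the weighted diameter of random regular graphs. The results of \cite{ADL} were extended to more general degrees in \cite{AL} and to more general weights in \cite{MS}. Kesten \cite{Kes} showed that the time constant of $\ZZ^k$ along an axis has order $\log k/k$. Fill and Pemantle \cite{FP} studied the hypercube, and Martinsson \cite{Mar} other Cartesian powers. Recently, Dey and Kim \cite{DK} obtained limit laws for typical distances under a spectral gap and a return condition, which force the degree to be polynomial in $n$. Qualitative results showing that more variable weights shorten distances are due to van den Berg and Kesten \cite{vdBK} for $\ZZ^k$, and to Gorski \cite{Gor} for virtually nilpotent groups.

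Much less is known for general graphs. Aldous \cite{Ald} pointed out that first-passage percolation lacks the kind of general theorems that relate mixing times to the geometry of a graph. The closest ones come from rumor spreading \cite{FPRU,Gia11,SS,Gia14}, and we compare them with ours in Section~\ref{se:br}. On transitive graphs they give no speed-up when $d\le\log n$.

Section~\ref{se:res} defines the model and states the results. Section~\ref{se:br} applies them to broadcasting. Section~\ref{se:proof} derives the main theorem from four propositions, which are proved in the Appendix.

\section{Models and Results}\label{se:res}

All graphs $G=(V,E)$ are finite, simple and connected, with $n\ge3$ vertices. We write $\dist$ for the graph distance and $D$ for the diameter. The edges carry i.i.d.\ exponential weights of mean one, and $\dist_w(u,v)$ is the least total weight of a path from $u$ to $v$. For a uniformly chosen vertex $a$, set
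\[
\flood_w(G)=\max_{v}\dist_w(a,v),\qquad \diam_w(G)=\max_{u,v}\dist_w(u,v).
\]
Logarithms are natural, and $c,C,C_0,C_1,\dots$ denote positive absolute constants.

\subsection{Transitive graphs.}

A graph is \emph{transitive} if its automorphism group acts transitively on the vertices. Every Cayley graph is transitive. A transitive graph is regular, of some degree $d\ge2$. Its balls of radius $r$ for $\dist$ all have the same size $\vol(r)\le d^{r+1}$, and in particular
\begin{equation}\label{eq:moore}
\log d<\log n\le 2D\log d .
\end{equation}
It is \emph{edge-transitive} if the group also acts transitively on the edges. To treat both cases at once, put
\[
\kappa=\begin{cases}1&\text{if $G$ is edge-transitive,}\\ \log d&\text{otherwise.}\end{cases}
\]

\subsection{Weighted flooding time and diameter.}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every transitive graph $G$,
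\[
\frac{D+\log n}{12\,d}\ \le\ \flood_w(G)\ \le\ \diam_w(G)\ \le\ C\,\frac{D}{d}\,\kappa\,\log d\,\log\log n ,
\]
where the first inequality holds with probability at least $1-2n^{-1/2}$ and the last with probability at least $1-1/n$.
\end{theorem}

In particular, $\diam_w(G)/D\to0$ in probability along any sequence of transitive graphs with $n\to\infty$ and $d\ge(\log\log n)^{1+\epsilon}$. The upper bound extends by monotonicity to weights that are stochastically dominated by an exponential variable, such as uniform weights. Regularity alone is not enough: if copies of $K_{d+1}$ minus an edge are joined in a long ring by single edges, the flooding time has order $D$.

For edge-transitive graphs the factor $\log d$ is needed, as the lower bound shows on the complete graph. In general, the second factor $\log d$ is needed as well.

\begin{theorem}\label{thm:sharp}
For every sufficiently large $d$ there are Cayley graphs of degree $d$ and arbitrarily large diameter such that, with probability at least $1-2/d$,
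\[
\flood_w(G)\ge \frac{D}{20\,d}\cdot\frac{\log^2 d}{\log\log d}.
\]
\end{theorem}

Thus the upper bound is optimal up to a factor $O(\log\log d\,\log\log n)$, and up to $O(\log\log n)$ for edge-transitive graphs. We do not know whether the factor $\log\log n$ can be removed.

For comparison, here is the regular case of the result of \cite{ADL}. The statement on the diameter was first proved in \cite{DKLP}.

\begin{theorem}[\cite{ADL,DKLP}]
Let $d\ge3$ be fixed and let $G$ be a uniform random $d$-regular graph. Then, in probability,
\[
\frac{\flood_w(G)}{\log n}\to\frac1{d-2}+\frac1d,\qquad
\frac{\diam_w(G)}{\log n}\to\frac1{d-2}+\frac2d .
\]
\end{theorem}

Since $D\sim\log n/\log(d-1)$ in this model, both quantities have order $(D/d)\log d$. Theorem~\ref{thm:main} does not identify a leading constant. It says that every edge-transitive graph gains at least as much from random delays as a random regular graph, up to a factor $O(\log\log n)$.

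The difficulty is that a shortest path of $G$ may need one particular edge out of $d$ at each step. That edge typically has weight of order one, while the edges of weight $O(1/d)$ may all lead away from the target. On a tree nothing can be gained. The proof shows that such an obstruction, if it is present at every scale, forces the weighted balls to grow until they have more than $n$ vertices.

\section{Broadcasting in transitive graphs}\label{se:br}

In the push protocol, one vertex initially holds a message, and informed vertices pass it to uniformly chosen neighbors. In the synchronous version, each informed vertex makes one call per round. In the asynchronous version, it calls at the times of its own Poisson process of rate one. Let $\SBT(G)$ and $\ABT(G)$ be the times needed to inform all vertices. On a $d$-regular graph, $\ABT(G)$ has the law of $d\cdot\flood_w(G)$, see \cite{ADL}.

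\begin{corollary}\label{cor:push}
For every transitive graph $G$, each of $\ABT(G)$ and $\SBT(G)$ is at most
\[
C\,D\,\kappa\,\log d\,\log\log n
\]
with probability at least $1-2/n$.
\end{corollary}

No synchronous protocol can finish in fewer than $D$ rounds. So push, which knows nothing about the network, is within a factor $O(\log^2 d\,\log\log n)$ of the best broadcast schedule on every transitive graph.

Feige, Peleg, Raghavan and Upfal \cite{FPRU} proved the bound $O(d(D+\log n))$ for all graphs of maximum degree $d$, and $O(\log n)$ for the hypercube. Els\"asser and Sauerwald \cite{ES} obtained $O(D+\log n)$ for a class of Cayley graphs resembling the hypercube. Giakkoupis proved the bound $O(\log n/\phi)$ for conductance $\phi$ \cite{Gia11}. Improving on work begun by Sauerwald and Stauffer \cite{SS}, he also proved the bound $O(\log n\log d/\alpha)$ for push-pull with vertex expansion $\alpha$ \cite{Gia14}. Transitive graphs have $\alpha\ge c/D$, and edge-transitive graphs have $\phi\ge c/D$ \cite{BS}. In our setting these two results therefore give $O(D\kappa\log n)$.

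Corollary~\ref{cor:push} replaces the factor $\log n$ by $\log d\,\log\log n$. When $d$ is a fixed positive power of $\log n$, the loss relative to the diameter drops from a power of $\log n$ to $(\log\log n)^3$.

\section{Proof of Theorem~\ref{thm:main}}\label{se:proof}

We first bound the mean distance between any two vertices, and then pass to a bound that holds for all pairs at once. Throughout, $G$ is transitive and the weights are rescaled to have mean $d$. We write $T=d\cdot\dist_w$ for the resulting metric, and set
\[
\rho(x,y)=\EE\,T(x,y),\qquad L=\max_{xy\in E}\rho(x,y)\le d .
\]
The metric $\rho$ is invariant under automorphisms.

\subsection{The exploration process.}

For $A\subset V$, let $B(A,t)=\{y: T(A,y)\le t\}$. By lack of memory, this is a Markov chain in $t$, in which an outside vertex with $j$ neighbors in the current set joins it at rate $j/d$. The total rate is at most the size of the set, so
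\begin{equation}\label{eq:yule}
\EE|B(x,t)|\le e^t .
\end{equation}
In the other direction, suppose that the total rate is at least $\beta j$ at every size $j<N$. The time to reach size $N$ is then dominated by a sum of independent exponentials of rates $\beta j$, $j<N$. This sum has the law of a maximum of fewer than $N$ independent exponentials of rate $\beta$. Hence
\begin{equation}\label{eq:fast}
\PP(|B(x,t)|<N)\le Ne^{-\beta t}.
\end{equation}
This argument works in any graph and for any mean of the weights. Next, a union bound gives
\begin{equation}\label{eq:paths}
\PP(\text{some self-avoiding path of $k$ edges from $x$ has weight}\le k/6)\le d^k\frac{(k/6d)^k}{k!}\le 2^{-k}.
\end{equation}

We often split the weights into \emph{layers}. If positive numbers $\theta_i$ sum to one, each weight can be realized as the minimum of independent exponentials of means $d/\theta_i$. We call $\theta_i$ the share of layer $i$. The metric of that layer alone has the law of $T/\theta_i$, and adding layers can only decrease distances.

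The next lemma is an exponential version of the martingale argument of Aldous \cite{Ald}.

\begin{lemma}\label{lem:tails}
Let $x,y\in V$, $t>0$ and $\rho=\rho(x,y)$. Then
\begin{enumerate}
\item[(a)] $\rho\cdot\PP(T(x,y)\le t)\le t$;
\item[(b)] $\PP(T(x,y)\le t)\le \exp\big((2t-\rho)/L\big)$;
\item[(c)] $\PP(T(x,y)\ge t)\le \exp\big((\rho-t/2)/L\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma=T(x,y)$. The Markov property and monotonicity in the initial set give $\PP(\sigma>jt)\le\PP(\sigma>t)^j$. Summing over $j\ge0$ proves (a).

Let $\psi(A)=\EE\,T(A,y)$. For $y\notin A$ and an outside neighbor $z$ of $A$, let $r_z$ be the rate at which $z$ joins $A$, and put $\delta_z=\psi(A)-\psi(A\cup\{z\})$. Conditioning on the first jump gives $\sum_z r_z\delta_z=1$. Since $T(A,y)\le T(A,z)+T(A\cup\{z\},y)$, we have $0\le\delta_z\le L$. For $0\le u\le1$ we have $e^u-1\le2u$ and $1-e^{-u}\ge u/2$. It follows that
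\[
\exp\Big(-\frac{\psi(B(x,s))+2s}{L}\Big)\quad\text{and}\quad \exp\Big(\frac{\psi(B(x,s))+s/2}{L}\Big),
\]
stopped at $s=\sigma$, are supermartingales. Thus $\EE e^{-2\sigma/L}\le e^{-\rho/L}$ and $\EE e^{\sigma/2L}\le e^{\rho/L}$. Markov's inequality gives (b) and (c).
\end{proof}

\subsection{Expansion of small sets.}

Let $\partial A$ be the set of outside neighbors of $A$, and $\cut(A)$ the number of edges leaving $A$. For $0<\alpha\le1$, call a nonempty set $A$ \emph{$\alpha$-expanding} if
\[
\cut(A)\ge\alpha d|A|\quad\text{when $G$ is edge-transitive},\qquad |\partial A|\ge\alpha|A|\quad\text{otherwise}.
\]
Propositions~\ref{prop:growth}, \ref{prop:slow}, \ref{prop:mean} and \ref{prop:sets} below all assume $d\ge512$. The first is a version for small sets of the expansion bounds in \cite{Gia11,Gia14}.

\begin{proposition}\label{prop:growth}
Let $N\ge1$, and suppose that all nonempty sets of size less than $N$ are $\alpha$-expanding. Then for every vertex $x$ and every $s\ge\max\{1,\log N\}$,
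\[
\PP\big(|B(x,C_2\kappa s/\alpha)|<N\big)\le e^{-s}.
\]
\end{proposition}

We use two sources of expansion. The first is an edge that is slow on average.

\begin{proposition}\label{prop:slow}
If a nonempty set $A$ is not $\frac1{10}$-expanding, then $L\le C_1\kappa\log|A|$. In particular, $L\le C_1\kappa\log n$.
\end{proposition}

The second is a standard isoperimetric inequality \cite{BS,CSC}.

\begin{lemma}\label{lem:iso}
Every nonempty set $A$ with $|A|\le\vol(r)/2$ is $\frac1{4r}$-expanding.
\end{lemma}

\begin{proof}
Choose a uniform vertex $x$, a uniform vertex $y$ within distance $r$ of $x$, and a uniform shortest path from $x$ to $y$. With probability at least $|A|/2n$, we have $x\in A$ and $y\notin A$. The path then uses an edge leaving $A$ and enters $\partial A$. By transitivity, it enters any given vertex with probability at most $r/n$. If $G$ is edge-transitive, it uses any given edge with probability at most $2r/dn$. A union bound finishes the proof in both cases.
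\end{proof}

\subsection{Detours or growth.}

The main step is the following bound on mean distances. Set
\[
m=\big\lceil\log_2(\log n/\log d)\big\rceil\ge1 ,
\]
and note that $m\le2\log\log n$ when $d\ge512$.

\begin{proposition}\label{prop:mean}
For all $x,y\in V$, we have $\rho(x,y)\le C_0\,\kappa\,m\,D\log d$.
\end{proposition}

The proof is in Section~\ref{app:mean}. Here is an informal outline for a Cayley graph. Suppose that some pair has $\rho>KD$. By cutting a shortest path into pieces we find, at each scale $t$, a word $g$ of length $k\approx t/K$ such that $\rho(x,xg)$ is a large multiple of $t$. Consider the routes that spread for time $t$, follow $g$, and spread again for time $t$.

If many routes have the same endpoints, there are many parallel copies of the path from $x$ to $xg$, whose ends are $T$-close to $x$ and $xg$. Among $d^{O(k)}$ copies, one is likely to consist of light edges. This detour would give $\rho(x,xg)=O(t)$. So few routes coincide, and the logarithm $H(t)$ of the size of a ball satisfies
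\[
H(2t+k)\ge 2H(t)-O(k\log d).
\]
By Propositions~\ref{prop:growth} and \ref{prop:slow}, the growth rate $H(t)/t$ starts at order $1/\kappa$. It loses $O(\log d/K)$ at each doubling. If $K$ is much larger than $\kappa m\log d$, it survives until the ball has more than $n$ vertices, which is absurd.

Inserting a separating element between two balls is a familiar way to estimate growth in negatively curved groups, see for instance \cite{ACT}. Here the separating elements come from the assumed slowness of flooding, and they change with the scale.

\subsection{Proof of the upper bound.}

Lemma~\ref{lem:tails}(c) is too weak for a union bound when $D$ is small. The next proposition gives a much smaller failure probability for distances between large sets.

\begin{proposition}\label{prop:sets}
Let $\tau\ge1$ satisfy $\rho(x,y)\le\tau$ for all $x,y$. If $|A|,|A'|\ge M\ge1$, then
\[
\PP\big(T(A,A')>224\,\tau\big)\le 2\exp\Big(-\frac{M^{1/(5\log d)}}{10^5\,\tau^2}\Big).
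\]
\end{proposition}

We must show that $\max_{u,v}T(u,v)=O(D\kappa\log d\,\log\log n)$ with probability at least $1-1/n$. By Lemma~\ref{lem:tails}(c) and a union bound, with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:crude}
\max_{u,v}T(u,v)\le 2\max_{u,v}\rho(u,v)+8L\log n .
\end{equation}
If $d$ is bounded by an absolute constant, the right side is $O(D)$, by $\rho\le dD$ and \eqref{eq:moore}. We may therefore assume that $d$, and hence $n$, is large. Put $\tau=C_0\kappa mD\log d$. If $D\ge\log^2n$, then \eqref{eq:crude} and Propositions~\ref{prop:slow} and \ref{prop:mean} give the bound $2\tau+8C_1\kappa D$, which suffices.

Now let $D<\log^2n$, so that $\tau\le\log^6n$. Define
\[
M=\exp(100\log d\,\log\log n),\quad N=\min\{M,\lfloor n/2\rfloor+1\},\quad r=\min\Big\{D,\Big\lceil \frac{2D\log(2M)}{\log n}\Big\rceil\Big\}.
\]
Volumes are submultiplicative, so $n\le\vol(r)^{\lceil D/r\rceil}\le\vol(r)^{2D/r}$. Hence $\vol(r)\ge\min\{n,2M\}$. By Lemma~\ref{lem:iso}, all nonempty sets of size less than $N$ are $\frac1{4r}$-expanding.

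Fix $u,v$ and take two layers of share $1/2$. Apply Proposition~\ref{prop:growth} to the first layer with $s=5\log n$. Except with probability $2n^{-5}$, the balls around $u$ and $v$ of radius
\[
t=40\,C_2\,\kappa\,r\log n=O(D\kappa\log d\,\log\log n)
\]
in this layer both have at least $N$ vertices. If $N>n/2$, they intersect. Otherwise $N=M$, and we apply Proposition~\ref{prop:sets} in the second layer to these two balls. Since $M^{1/(5\log d)}=\log^{20}n$, they are within distance $448\tau$ except with probability $n^{-5}$.

In either case, $T(u,v)\le2t+448\tau$ with probability at least $1-3n^{-5}$. A union bound over $u,v$ completes the proof. \qed

\subsection{Proof of the lower bound.}

Suppose first that $D<\log n$. By \eqref{eq:yule}, the probability that $B(a,\frac12\log n)=V$ is at most $n^{-1/2}$, and $\frac12\log n\ge(D+\log n)/12$.

Suppose next that $D\ge\log n$. By transitivity, some vertex $v$ has $\dist(a,v)=D$. By \eqref{eq:paths},
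\[
\PP(T(a,v)\le D/6)\le\sum_{k\ge D}2^{-k}\le2n^{-1/2},
\]
and $D/6\ge(D+\log n)/12$. \qed

\subsection{Proof of Corollary~\ref{cor:push}.}

The claim for $\ABT$ is the upper bound of Theorem~\ref{thm:main}. For $\SBT$ we use a standard coupling. Each vertex draws a sequence of uniform neighbors. In both versions, its $i$-th call after being informed goes to the $i$-th of them.

Condition on these sequences. A list of call indices $(i_1,\dots,i_k)$ determines a walk from the source. Its endpoint is informed in the synchronous version by round $j=i_1+\dots+i_k$. If the walk is self-avoiding, its asynchronous duration is a sum of $j$ independent exponentials of mean one. This is at most $j/12$ with probability at most $(e/12)^j$. There are $2^{j-1}$ lists with sum $j$.

So with probability at least $1-1/n$, every self-avoiding walk with $j\ge\log_2n$ has duration greater than $j/12$. The chain of calls that first informs a vertex in the asynchronous version is self-avoiding. On this event, therefore, $\SBT\le\max\{\log_2n,\,12\,\ABT\}$, and \eqref{eq:moore} finishes the proof. \qed

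\appendix
\section{Proofs}

We repeatedly group the vertices that have large balls into disjoint \emph{cells}.

\begin{lemma}\label{lem:cells}
Consider a finite metric space, in which infinite distances are allowed. Let $t>0$ and let $N\ge1$ be an integer. There are disjoint sets, each of size in $[N,2N)$ and diameter at most $4t$, which cover every point whose ball of radius $t$ has at least $N$ points.
\end{lemma}

\begin{proof}
Among the points with such a ball, choose a maximal set of centers at pairwise distances greater than $2t$. Assign each point within $2t$ of a center to a nearest center. The classes cover the required points and have diameter at most $4t$. Each class contains the ball of radius $t$ around its center, so it can be cut into sets with sizes in $[N,2N)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:growth}.}

In the edge-transitive case, apply \eqref{eq:fast} with $\beta=\alpha$ and $t=2s/\alpha$.

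In the other case, we claim that if $d/2\le|A|<N$, then
\begin{equation}\label{eq:round}
\EE\,\frac{|A|}{|B(A,1+8\log d)|}\le1-\frac{\alpha}{576}.
\end{equation}
By the Markov property, we may grow for time $1$ using $T$, and then for time $8\log d$ using an independent copy $T'$.

Choose $Y\subset\partial A$ with $|Y|=\lceil\alpha|A|\rceil$, and for each vertex of $Y$ fix an edge to $A$. Call the vertex \emph{hit} if this edge has weight at most $1$ in the first environment. A set of size $j<d/2$ grows at rate at least $j/2$. By \eqref{eq:fast}, each $T'$-ball of radius $2\log d$ has at least $d/2$ vertices with probability at least $1/2$. Lemma~\ref{lem:cells}, with the integer $\lfloor d/2\rfloor$, gives cells of size in $[d/3,d)$ and $T'$-diameter at most $8\log d$. Each vertex is covered with probability at least $1/2$.

For a cell $Z$, let $j_Z=|Z\cap Y|$. If $Z$ meets $A$, put $X_Z=j_Z$. Otherwise, put $X_Z=|Z|$ if $Z$ contains a hit vertex, and $X_Z=0$ if it does not. At least $X=\sum_ZX_Z$ vertices outside $A$ are reached. Given the cells, the $X_Z$ are independent and bounded by $d$. Their means are $j_Z$ or $|Z|(1-e^{-j_Z/d})$, and so lie in $[j_Z/6,\,j_Z]$. Hence
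\[
|Y|/12\le\EE X\le|Y|,\qquad \EE X^2\le|Y|^2+d|Y| .
\]
Set $\xi=X/|A|$ and $y=|Y|/|A|\in[\alpha,1]$. Then $\EE[\xi(1+\xi)]\le4y$, and by Cauchy--Schwarz,
\[
\EE\frac{\xi}{1+\xi}\ge\frac{(\EE\xi)^2}{\EE[\xi(1+\xi)]}\ge\frac{y}{576}.
\]
This proves \eqref{eq:round}.

By \eqref{eq:fast}, the ball around $x$ has size at least $\min\{N,d/2\}$ at time $6s$, except with probability $e^{-2s}$. Then run $i=\lceil1728s/\alpha\rceil$ rounds of length $1+8\log d$. By \eqref{eq:round} and Markov's inequality for the reciprocal of the size, the size is still below $N$ with probability at most $N(1-\alpha/576)^i\le e^{-2s}$. Since $2e^{-2s}\le e^{-s}$, the proposition follows. \qed

\subsection{Proof of Proposition~\ref{prop:slow}.}

Let $\mathcal O$ be the orbit, under the automorphism group, of an edge with $\rho=L$. The graph $(V,\mathcal O)$ is regular, of some degree $d'\ge1$. Let $A$ be as in the statement; then $|A|\ge2$. Take two layers of share $1/2$. We first find a deterministic nonempty set $F\subset\mathcal O$, and disjoint cells in $A$ determined by the first layer, such that:
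\begin{enumerate}
\item[(i)] there are at most $32|F|/d$ cells, each of $T$-diameter at most $64\kappa$;
\item[(ii)] each edge of $F$ has both ends in cells with probability at least $3/4$.
\end{enumerate}

If $G$ is edge-transitive, let $F$ consist of all edges inside $A$, and let the cells be the single vertices of $A$. Since $|F|\ge d|A|/4$, both properties hold.

Otherwise $|\partial A|<|A|/10$, so $\cut(A)<d|A|/10$. Repeatedly delete from $A$ a vertex with fewer than $d/4$ neighbors in the current set. Each deletion lowers the cut by more than $d/2$, so at most $|A|/5$ vertices are deleted. The remaining set $A'$ induces a graph of minimum degree at least $d/4$.

Let $F$ be the set of edges of $\mathcal O$ inside $A'$. There are $d'|A|$ oriented edges of $\mathcal O$ starting in $A$. At most $d'|A|/5$ of them start outside $A'$, and at most $3d'|A|/10$ end in $(A\setminus A')\cup\partial A$. Thus $|F|\ge|A|/4$. In the first layer restricted to $A'$, a set of size $j<d/8$ grows at rate at least $j/16$. By \eqref{eq:fast}, each ball of radius $16\log d$ there has at least $d/8$ vertices with probability at least $7/8$. Lemma~\ref{lem:cells} gives at most $8|A|/d$ cells, which satisfy (i) and (ii).

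We now use a randomized form of the greedy spanner of \cite{ADDJS}. Call an edge \emph{open} if its weight in the second layer is at most $1024$. This has probability $q=1-e^{-512/d}\ge256/d$. Put $r=\lceil\log_2|A|\rceil$, and let $H$ be the empty graph on the set of cells. Examine, in a fixed order, the edges of $F$ with both ends in cells. Call an edge \emph{far} if, at its turn, the cells of its ends are at distance at least $2r$ in $H$. If it is far and open, join these two cells in $H$.

All cycles of $H$ have length at least $2r+1$. A subgraph of minimum degree three would thus have more than $2^r\ge|A|$ vertices, which is impossible. So $H$ has at most twice as many edges as vertices. Whether an edge is far is decided before its second weight is examined. Therefore
\[
q\,\EE[\#\text{far edges}]=\EE[\#\text{edges of }H]\le64|F|/d ,
\]
and the expected number of far edges is at most $|F|/4$.

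By (ii), there is an edge $xy\in F$ which, with probability at least $1/2$, has both ends in cells and is not far. On this event $T(x,y)\le2r(64\kappa+1024)$. Lemma~\ref{lem:tails}(a) gives $L=\rho(x,y)\le4r(64\kappa+1024)$, as required. The last assertion is the case $A=V$. \qed

\subsection{Proof of Proposition~\ref{prop:mean}.}\label{app:mean}

The size of a ball is not a good enough measure of growth, since a large ball might consist mostly of atypical vertices. We use matrices that put bounded mass on each vertex. A \emph{$(t,N)$-kernel} for a metric $T'$ on $V$ is a nonnegative $V\times V$ matrix $Q$ such that:
\begin{itemize}
\item all row sums and column sums are at most $1$;
\item all entries are at most $1/N$;
\item $Q(u,v)=0$ unless $T'(u,v)\le t$.
\end{itemize}
Its \emph{defect} is $1-\frac1n\sum_{u,v}Q(u,v)$. The defect is always at least $1-n/N$.

\begin{lemma}\label{lem:double}
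Let $T'$ be the metric given by some of the layers. Let $T''$ be obtained by adding one further layer, whose weights have mean at most $2d^2$. Let $Q$ be a $(t,N)$-kernel for $T'$, determined by the layers of $T'$, with expected defect $\varepsilon$. Let $\dist(x,y)=k\ge1$ and $b=d^{3k}$. Then there is a $(2t+k,\,N^2/b^3)$-kernel for $T''$, determined by the layers of $T''$, with expected defect at most
\[
2\varepsilon+2\,\PP\big(T(x,y)\le4t+k\big)+2b/\sqrt N .
\]
\end{lemma}

\begin{proof}
By transitivity, the images of the ordered pair $(x,y)$ under automorphisms form a regular bipartite graph between two copies of $V$. This graph has a perfect matching. Hence there is a permutation $\pi$ of $V$ such that every pair $(z,\pi z)$ is an image of $(x,y)$.

For each $z$, fix a path of $k$ edges from $z$ to $\pi z$. Call $z$ \emph{open} if all edges of this path have weight at most $1$ in the new layer. The probability $p$ of this event does not depend on $z$, and $p\ge(4d^2)^{-k}\ge1/b$. Vertices at graph distance greater than $2k$ have disjoint paths, and $\vol(2k)\le b$.

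\emph{Step 1: few vertices have many parallel routes.} Let
\[
S(z)=\{z':\ T'(z,z')\le2t\ \text{ and }\ T'(\pi z,\pi z')\le2t\},
\]
and call $z$ \emph{crowded} if $|S(z)|>b^2$. In that case we can choose greedily $b$ vertices of $S(z)$ with disjoint paths. Given the old layers, one of them, say $z'$, is open with probability at least $1-(1-1/b)^b\ge1/2$. The route through $z'$ and $\pi z'$ then gives $T(z,\pi z)\le4t+k$. Consequently,
\begin{equation}\label{eq:crowded}
\PP(z\text{ is crowded})\le\zeta:=2\,\PP\big(T(x,y)\le4t+k\big).
\end{equation}

\emph{Step 2: composition.} Let $I_z$ be the indicator that $z$ is open and not crowded, and set
\[
\widetilde Q(u,v)=\frac1p\sum_zQ(u,z)\,I_z\,Q(\pi z,v).
\]
This vanishes unless $T''(u,v)\le2t+k$. If $z$ contributes to the sum for $(u,v)$, then every contributing vertex lies in $S(z)$, by the triangle inequality through $u$ and through $v$. As $z$ is not crowded, there are at most $b^2$ terms. So $\widetilde Q(u,v)\le b^3/N^2$.

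Let $r(\cdot)$ and $c(\cdot)$ be the row and column sums of $Q$. They lie in $[0,1]$, so $c(z)r(\pi z)\ge c(z)+r(\pi z)-1$. With \eqref{eq:crowded}, this gives
\begin{equation}\label{eq:mass}
\frac1n\,\EE\sum_{u,v}\widetilde Q(u,v)=\frac1n\,\EE\sum_{z\text{ not crowded}}c(z)\,r(\pi z)\ge1-2\varepsilon-\zeta .
\end{equation}

\emph{Step 3: normalization.} Let $\tilde r(\cdot)$ and $\tilde c(\cdot)$ be the row and column sums of $\widetilde Q$. Condition on the old layers. Each of these sums has the form $\sum_za_zI_z/p$, with fixed coefficients satisfying $0\le a_z\le1/N$ and $\sum_za_z\le1$. Its conditional mean is at most $1$, and its conditional variance is at most
\[
\frac1p\sum_{\dist(z,z')\le2k}a_za_{z'}\le\frac{b^2}{N}.
\]
Thus $\EE(\tilde r(u)-1)_+$ and $\EE(\tilde c(v)-1)_+$ are at most $b/\sqrt N$. Define
\[
Q'(u,v)=\frac{\widetilde Q(u,v)}{\max\{1,\tilde r(u),\tilde c(v)\}} .
\]
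This is a $(2t+k,N^2/b^3)$-kernel for $T''$. The total mass removed from $\widetilde Q$ is at most $\sum_u(\tilde r(u)-1)_++\sum_v(\tilde c(v)-1)_+$. Together with \eqref{eq:mass}, this proves the lemma.
\end{proof}

We turn to the proposition. We may assume $C_1\ge1$. Put $C_3=\max\{1,80C_2/C_1\}$, $C_0=10^4C_1C_3$ and
\[
K=C_0\,\kappa\,m\log d .
\]
Suppose, for a contradiction, that $\rho(u,v)>KD$ for some $u,v$. Then $K<L\le d$, and in particular $m\le d$. Set $h=L/(C_1\kappa)$. By Proposition~\ref{prop:slow}, all nonempty sets of size less than $e^h$ are $\frac1{10}$-expanding, and
\[
10^4\,m\log d\le h\le\log n .
\]
Let $J$ be the least integer with $2^Jh\ge3\log n$. Then $1\le J\le m$ and $2^Jh\le6\log n$. Use a layer $0$ of share $1/2$, and layers $1,\dots,m$ of share $1/2m$. The latter have mean $2md\le2d^2$.

\medskip\noindent\emph{The initial kernel.}
By Proposition~\ref{prop:growth}, each ball of radius $20C_2\kappa h$ in layer $0$ has at least $e^h$ vertices, except with probability $e^{-h}$. Lemma~\ref{lem:cells} gives cells of size at least $N_0=e^h$ and diameter at most $t_0=C_3L$. Put $Q_0(z,z')=1/|Z|$ if $z,z'$ lie in the same cell $Z$, and $Q_0(z,z')=0$ otherwise. This is a $(t_0,N_0)$-kernel with expected defect $\varepsilon_0\le e^{-h}\le e^{-8m}$.

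\medskip\noindent\emph{A slow pair at each scale.}
For $1\le j\le J$, put $R_j=16C_3(2^j+m)L$. By \eqref{eq:moore},
\[
K\le R_j\le112\,C_1C_3\,\kappa\,m\log n\le KD/2 .
\]
Cut a shortest path of $G$ from $u$ to $v$ into at most $KD/(2R_j)+1$ pieces, each with at most $\lceil2R_j/K\rceil$ edges. If the ends of every piece were at $\rho$-distance less than $R_j$, we would get $\rho(u,v)\le KD/2+R_j\le KD$. So there are $x_j,y_j$ with
\[
\rho(x_j,y_j)\ge R_j,\qquad k_j:=\dist(x_j,y_j)\le3R_j/K .
\]
Since $J\le m$, the choice of $C_0$ gives
\begin{equation}\label{eq:budget}
\sum_{j=1}^J2^{-j}k_j\le\frac{96\,C_3\,mL}{K}\le\min\Big\{t_0,\ \frac{h}{100\log d}\Big\}.
\end{equation}

\medskip\noindent\emph{The iteration.}
For $j=1,\dots,J$, apply Lemma~\ref{lem:double} with the pair $x_j,y_j$ and layer $j$. We obtain $(t_j,N_j)$-kernels with expected defects $\varepsilon_j$, where
\[
t_j=2t_{j-1}+k_j,\qquad \log N_j=2\log N_{j-1}-9k_j\log d .
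\]
By \eqref{eq:budget}, we have $t_j\le2^{j+1}t_0$ and $\log N_j\ge0.9\cdot2^jh$.

We bound the two error terms. Since $2k_j\le R_j/2$,
\[
8t_{j-1}+2k_j-R_j\le8\cdot2^jC_3L-R_j/2\le-8mL .
\]
Lemma~\ref{lem:tails}(b) therefore gives $\PP(T(x_j,y_j)\le4t_{j-1}+k_j)\le e^{-8m}$. Also, by \eqref{eq:budget},
\[
\frac{d^{3k_j}}{\sqrt{N_{j-1}}}\le\exp\big((0.03-0.225)\,2^jh\big)\le e^{-8m}.
\]
Hence $\varepsilon_j\le2\varepsilon_{j-1}+4e^{-8m}$, and so $\varepsilon_J\le5\cdot2^me^{-8m}<1/2$.

On the other hand, $\log N_J\ge2.7\log n$. The defect of the last kernel is therefore always at least $1-n/N_J>1/2$. This contradiction proves the proposition. \qed

\subsection{Proof of Proposition~\ref{prop:sets}.}

We show that a typical environment has many light routes from $A$ to $A'$, no edge being used by more than a small fraction of them. Averaging over the starting point and then applying hypercontractivity is an idea of Benjamini, Kalai and Schramm \cite{BKS}. We use two known inequalities.

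\emph{Hypercontractivity} \cite[Section 10.3]{OD}. Consider a product of finite probability spaces, in each of which every atom has mass at least $\lambda$. Let $U_\theta$ be the operator that keeps each coordinate with probability $\theta$ and resamples it otherwise. If $q>2$, $1/q+1/q'=1$ and $0\le\theta\le(q-1)^{-1/2}\lambda^{1/2-1/q}$, then $\|U_\theta g\|_2\le\|g\|_{q'}$ for every function $g$.

\emph{Convex distance} \cite{Tal}. In a product probability space, for an event $\mathcal B$, let
\[
\Delta(\xi,\mathcal B)=\sup_{a\ge0,\ \|a\|_2\le1}\ \inf_{\xi'\in\mathcal B}\ \sum_{e:\ \xi_e\ne\xi'_e}a_e .
\]
Then $\PP(\mathcal B)\,\PP(\Delta(\cdot,\mathcal B)\ge s)\le e^{-s^2/4}$ for all $s\ge0$.

\medskip\noindent\emph{A random route.}
Take two layers of share $1/2$. Let $\xi_e$ be the pair of weights of the edge $e$, and $w_e$ their minimum. Independently for each edge, let $u_e$ be one of the two weights, chosen by a fair coin. The $u_e$ are i.i.d.\ exponentials of mean $2d$. Round them by setting $\omega_e=\lfloor u_e\rfloor+1$ if $u_e<d$, and $\omega_e=3d$ otherwise. Then
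\[
1\le\omega_e\le3u_e+1,\qquad \EE[u_e\mid\omega_e]\le\omega_e ,
\]
and each value of $\omega_e$ has probability at least $1/7d$.

Choose $x\in A$, $x'\in A'$ and $z\in V$ uniformly and independently. For $v\in V$, let $\gamma_v$ be a uniformly chosen $\omega$-shortest path from $v$ to $z$. Let $\Gamma$ be the set of edges of $\gamma_x\cup\gamma_{x'}$. It contains a path from $A$ to $A'$.

The $u$-shortest path between two fixed vertices has expected weight at most $2\tau$. By \eqref{eq:paths}, its expected number of edges is at most $6\tau+\sum_kk2^{-k}=6\tau+2$. Hence each $\gamma_v$ has expected $\omega$-weight at most $14\tau$, and at most $15\tau$ vertices in expectation. Given $\omega$, the set $\Gamma$ is independent of $u$. Since $w\le u$, we obtain
\begin{equation}\label{eq:cost}
\EE|\Gamma|\le28\tau,\qquad \EE\,w(\Gamma)\le28\tau .
\end{equation}

\medskip\noindent\emph{The route is spread out.}
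By transitivity, $\sum_{v\in V}\PP(y\in\gamma_v)$ does not depend on the vertex $y$. Averaging over $y$ shows that it is at most $15\tau$. So $g_e(\omega)=\PP(e\in\Gamma\mid\omega)$ satisfies $\EE g_e\le30\tau/M$ for every edge $e$.

Let $\Phi_e=\PP(e\in\Gamma\mid\xi)$. Then $\EE\Phi_e^2=\EE[g_e(\omega)g_e(\omega')]$, where $\omega'$ is obtained from the same $\xi$ with new coins. Independently on each edge, the two coins agree with probability $1/2$, and otherwise they select independent weights. Thus $\EE\Phi_e^2=\|U_{1/\sqrt2}\,g_e\|_2^2$.

Put $\eta=1/(10\log d)$ and $1/q=1/2-\eta$. For $d\ge512$ we have $(q-1)^{-1/2}\ge0.9$ and $(7d)^{-\eta}\ge e^{-1/5}$. Their product exceeds $1/\sqrt2$. As $0\le g_e\le1$, hypercontractivity gives $\EE\Phi_e^2\le(\EE g_e)^{1+2\eta}$. With \eqref{eq:cost},
\[
\EE\sum_e\Phi_e^2\le28\tau\,(30\tau/M)^{2\eta}\le840\,\tau^2M^{-2\eta}.
\]
By Markov's inequality, with probability at least $1/2$ the configuration $\xi$ satisfies both
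\begin{equation}\label{eq:good}
\sum_e\Phi_e^2\le\delta:=3360\,\tau^2M^{-2\eta},\qquad \EE[w(\Gamma)\mid\xi]\le112\tau .
\end{equation}

\medskip\noindent\emph{Conclusion.}
Let $\mathcal B=\{T(A,A')>224\tau\}$. Take $\xi$ satisfying \eqref{eq:good} and $\xi'\in\mathcal B$. Given $\xi$, we have $w(\Gamma)\le224\tau$ with probability at least $1/2$. Every such $\Gamma$ contains an edge on which $\xi'$ differs from $\xi$. Hence $\sum_{e:\,\xi_e\ne\xi'_e}\Phi_e\ge1/2$, and so $\Delta(\xi,\mathcal B)\ge1/(2\sqrt\delta)$. The convex distance inequality gives $\PP(\mathcal B)\le2e^{-1/(16\delta)}$, which implies the proposition. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}.}

Let $q=d-1$ and $k\ge3$. The vertices are the pairs $(f,i)$ with $f\in\ZZ_q^{\ZZ_k}$ and $i\in\ZZ_k$. An edge either changes $f(i)$ to any other value, or changes $i$ by $\pm1$. This is a Cayley graph of the lamplighter group $\ZZ_q\wr\ZZ_k$. It has degree $d$, order $n=kq^k$, and diameter $k\le D\le3k$. The edges of the first kind form disjoint cliques of size $q$, and each vertex has two other edges.

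We use the description by asynchronous calls. Let $F(t)=\EE|B(x,t)|$. The expected number of vertices reached by time $t$ through calls inside the clique of $x$ is at most $\varphi(t)=\min\{e^t,q\}$. Each of these vertices calls outside the clique at rate $2/d$. Split each chain of calls at its first exit from the clique. Later calls are independent of the past, so
\[
F(t)\le\varphi(t)+\frac2d\int_0^t\varphi(s)F(t-s)\,ds .
\]
Take Laplace transforms at $\theta=2\log\log q/\log q$. For large $q$,
\[
\hat\varphi(\theta)\le\frac{q^{1-\theta}}{1-\theta}+\frac{q^{1-\theta}}{\theta}\le\frac{q}{\log q\,\log\log q}\le\frac q4 .
\]
Since $\hat F(\theta)$ is finite, it follows that $\hat F(\theta)\le2\hat\varphi(\theta)\le q$. As $F$ is increasing, $F(t)\le\theta e^{\theta t}\hat F(\theta)\le qe^{\theta t}$.

At time $t=(k-2)\log q/\theta$, this gives $F(t)\le q^{k-1}\le n/q$. So all vertices are informed by that time with probability at most $1/q\le2/d$. Finally, $k-2\ge D/9$, and hence for large $d$,
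\[
t=\frac{(k-2)\log^2q}{2\log\log q}\ge\frac{D\log^2d}{20\log\log d}.
\]
Dividing by $d$ gives the theorem. \qed

\end{document}
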